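# Accessible Reconfiguration of Cubes with Constant Scaffolding

Claude

*Autonomous unpublished manuscript*

**Abstract.** A robot that rearranges a structure of passive cubes must keep the structure connected, and it needs room to reach every cube that it handles. The MIT–NASA Space Robots Team [SWAT 2024] modeled this by requiring an empty $2\times2\times2$ block around the cube that is reachable from the outside. They showed that $\Theta(n)$ extra cubes suffice to reconfigure any $n$-cube structure and asked whether $O(1)$ suffice. We prove that a constant number suffices when the robot carries the cubes. It follows that a constant number also suffices for sliding cubes that may move only on the outer surface.

## 1 Introduction

Large lattice structures can be built from simple passive cubes by a few robots that detach, carry, and reattach them. Not every shape can be built directly: a cube cannot be pushed between two others, and a cavity cannot be reached once it is closed. The usual remedy is *scaffolding*, that is, extra cubes that hold the structure together temporarily. A basic question is how much scaffolding is needed to transform any shape into any other.

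In this paper we study the accessibility constraint of the MIT–NASA Space Robots Team [9]. A cube is *$k$-accessible* if it lies in an otherwise empty $k\times k\times k$ box that can travel to infinity through empty space. Only accessible cubes may be handled, and the other cubes must stay face-connected.

Without this constraint, $O(n^2)$ sliding moves suffice in two dimensions [5] and in three [1, 7]. With it, extra cubes are necessary already for $k=1$ [8]. For $k=3$, some structures cannot be taken apart with any number of extra cubes [9]. For $k=2$, the best known algorithm sweeps a slanted plane of $\Theta(n)$ extra cubes through the structure [9]. Its authors pose the number of extra cubes as their main open question and suggest that $O(1)$ may suffice.

**Results.** We prove this bound for passive cubes, the setting that motivates the constraint. A *move* picks up a 2-accessible cube and puts it down in a 2-accessible position.

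**Theorem 1.** *There is a constant $K$ with the following property. Any configuration of $n$ cubes, with a vertical line of $K$ extra cubes attached below a lowest cube, can be transformed into a vertical line by $O(n^4)$ moves.*

Moves are reversible, so any two $n$-cube configurations can be transformed into each other, up to translation. In [9] a cube must also slide to its destination along supporting cubes. For $k=1$ we meet this additional requirement.

**Corollary 2.** *A constant number of extra cubes suffices for universal reconfiguration by 1-accessible sliding moves.*

For $k=2$ we do not prove that the carried cubes could also slide, so that form of the question remains open. To our knowledge, no sublinear bound was known in any of these settings. Our constant $K$ is very large, and we have not tried to optimize it.

The algorithm builds on the compaction method of Kostitsyna et al. [7]. They use a few helper cubes to *shove* a pillar sideways, which lowers a sum of coordinates. When no shove applies, they turn to a part of the configuration that can be removed without disconnecting the rest. We follow the same plan, but aim to release one cube at a time. When our shoves get stuck, they expose a long thin pillar. We then either bypass and dismantle this pillar, or continue in the smaller part that hangs from it.

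**Additional related work.** Akitaya et al. [2] showed that five helpers suffice for pivoting squares. Building a bridge in order to release other cubes is their idea. Our Lemma 4 is a bounded version of the sweep in [9] and uses the same case distinction. Assembly without scaffolding has been studied for restricted three-dimensional shapes [9, 11] and for polyominoes without the outside-access requirement [6]. Recent input-sensitive [4] and parallel [3] algorithms for sliding cubes do not consider accessibility.

## 2 Preliminaries

A *cell* is a point of $\mathbb Z^3$. Adjacency, paths, and connectivity refer to the grid graph, whereas *distance* and $\|\cdot\|$ refer to the $L_\infty$ norm. A *configuration* is a connected set of cells, called *cubes*. For $e\in\{e_x,e_y,e_z\}$, the cell $p+e$ is an *upper neighbor* of $p$, and $p-e$ is a *lower neighbor*.

A *box* is a product of three integer intervals, and we count its side lengths in cells. A *block* is a box with all sides 2. The *upper block* of $p$ is $p+\{0,1\}^3$, and its *lower block* is $p-e_z+\{0,1\}^3$. A block is *accessible* in a set $Y$ if unit translations can take it to infinity without ever meeting $Y$.

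Let $X$ and $X\cup\{c\}$ be configurations, where $c$ lies in a block that is accessible in $X$. A *step* changes either configuration into the other. A move is a step that removes a cube followed by a step that inserts one.

We use the constants
$$M=3\cdot10^6,\quad d=50M^2,\quad \rho=20d,\quad \lambda=100d,\quad L=4000d,\quad H=Md=750L,$$
which satisfy $(H+1)^3<2^{250}$. Throughout, $f(x,y,z)=M(x+y)+z$.

Let $\mathbb Z^3$ be partitioned into connected sets $\Omega$ and $F$. A *boundary edge* has one end in each set. Two boundary edges are *linked* if they lie on a common 4-cycle and, in case all four of its edges are boundary edges, share their end in $\Omega$. Linked edges thus come in three types:

- they share their end in $\Omega$;
- they are parallel, and their ends in $\Omega$ are adjacent;
- they share their end in $F$, and the other three cells of the 4-cycle lie in $\Omega$.

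The following is a variant of a lemma of Timár [10].

**Lemma 3.** *Any two boundary edges are joined by a sequence of linked boundary edges.*

*Proof.* Let $T$ be a class of the equivalence relation generated by linking. It meets every 4-cycle in an even number of edges. The 4-cycles generate the cycle space, so $T$ is the set of bichromatic edges of some 2-coloring of the cells. This coloring is constant on $\Omega$ and on $F$. Hence $T$ contains every boundary edge. ∎

## 3 Algorithm

We first treat the line of extra cubes as an infinite downward ray, the *tail*, and count steps. At the end we truncate the tail and use its lowest cubes as the supply for all steps.

The main idea is as follows. We work on a part $A$ of the configuration $\mathcal C$ that hangs from a long straight path. While $A$ is far from the remaining cubes, we can make any bounded change near an extreme cube of $A$. We use this to remove a cube, to lower a potential, or to find a smaller part. If $A$ comes close to the remaining cubes, we connect it to them and remove much of the path.

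**Local changes.** We start with a single cell that has no much higher cube nearby, where height is measured by $f$.

**Lemma 4.** *Let $X$ and $X\cup\{c\}$ be configurations. Let $Z$ be the set of cells within distance $d$ of $c$ that have $f\le f(c)+10M$. Suppose that*

1. *all cubes within distance $d$ of $c$ have $f\le f(c)+3M$, and*
2. *the upper block of $c+(6,6,0)$ is accessible in $X\cup Z$.*

*Then $O(1)$ steps inside $Z$ change $X$ into $X\cup\{c\}$.*

*Proof.* Let $c$ be the origin. We transform both configurations into the same one, which suffices because steps are reversible. Let $X'$ be either of them.

Write $[v,j]$ for the cell in column $v\in\mathbb Z^2$ whose *level* is $f=j$. It is adjacent to $[v,j\pm1]$ and to $[v+e,j+M]$ for $e\in\{e_x,e_y\}$. Let $Q=\{v:\|v\|\le21M\}$. All blocks below stay within distance 3 of these columns. Such a block is accessible if it can rise to $z=45M^2$: from there it reaches the block in condition 2 through cells with $f>10M$.

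*Building a lid.* Let $p_0\in X$ be adjacent to $c$. Among the cubes of $X'$ within distance $d$ that are coordinatewise at least $p_0$, choose a maximal one $p$. By condition 1, its column has norm at most 5. Extend $p$ upward to level $9M+2$, using upper blocks, which are free by maximality. Call the new cubes the *stub*.

Now fill levels $8M+1,\dots,9M+2$ in the other columns of $Q$, in order of $L_1$ distance from the column of $p$. Each such run of cells is adjacent to an earlier run, and we grow it upward and downward from a cell of contact. Use blocks that point in the direction of growth and whose other three columns are farther from $p$. Such a block can shift one unit away from $p$ and then rise, meeting only empty cells of level at least $5M$. Call the result $X^+$.

*Lowering the lid.* For $h\colon Q\to\mathbb Z$ let
$$U_h=\{[v,j]:h(v)<j\le10M\},\qquad S_h=\{[v,j]:h(v)<j\le h(v)+M+2\},$$
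and let $X_h=(X^+\setminus U_h)\cup S_h$. For $h\equiv8M$ we have $X_h=X^+$. Our target is
$$h^*(v)=\min\{8M,\,-2M+\lfloor\|v\|/2\rfloor\}.$$
The set $U_{h^*}$ contains $c$ and the stub, so $X_{h^*}$ does not depend on the choice of $X'$.

Repeatedly choose a column $v$ with $h(v)>h^*(v)$ and largest $h(v)$, and decrease $h(v)$ by one. Then $h$ always differs by at most one on adjacent columns. Moreover, all columns within distance 2 of the chosen $v$ have value $h(v)$ or $h(v)-1$.

Since $X^+$ is connected, we have the following criterion.

$(*)$ If $S\subseteq U_h$ is connected, and every cube of $X^+\setminus U_h$ adjacent to $U_h$ is adjacent to $S$, then $(X^+\setminus U_h)\cup S$ is connected.

The set $S_h$ meets this criterion. Its runs in adjacent columns touch. A cube of $X^+\setminus U_h$ adjacent to $U_h$ lies in a column of $Q$, because $h=8M$ on the border of $Q$. So it is some $[v,j]$ with $j\le h(v)$, and its neighbors in $U_h$ lie in $S_h$.

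It remains to realize one decrease. Shift the levels so that $h(v)=0$. Every run within distance 2 of $v$ contains levels $1,\dots,M+1$ and ends at level at most $M+2$. Remove $[v,M+2]$ using its upper block. If $[v,0]$ is occupied, we are done.

Otherwise let $m=M$ if $[v,-1]$ is occupied, and $m=M-1$ if it is not. In columns $v+e_x$ and $v+e_y$, remove the cubes of level at least $m$ from the top down, using upper blocks. Then proceed as follows.

- If $m=M-1$, insert $[v,0]$ using its lower block.
- If $m=M$, remove $[v,1],\dots,[v,M+1]$ in this order using lower blocks. Then insert $[v,0],\dots,[v,M+1]$ using upper blocks.

Finally, restore the two neighboring runs.

In columns $v+e_x$ and $v+e_y$, these blocks use only levels at least $m$. In the columns beyond, they use only levels at least $2M-1>M+2$. So the blocks are empty and can rise, the lower blocks after a shift by $e_x$.

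For connectivity, let $S$ be $S_h$ without the run of $v$ and the two removed tops. It is connected, since the rest of the run of $v+e$ touches the run of $v+2e$. Up to exchanging $x$ and $y$, two kinds of cubes outside $U_h$ lose a neighbor in $S_h$:

- A cube $[v-e_x,j]$ with $1-M\le j\le0$ is still adjacent to $[v-e_x+e_y,j+M]\in S$.
- A cube $[v+e_x-e_y,j]$ with $j\in\{-1,0\}$ is still adjacent to $[v+2e_x-e_y,j+M]\in S$.

The affected cells in column $v$ itself are empty by the choice of $m$. Hence $(*)$ applies. All other cubes are attached as well. Partial tops rest on their runs. The old run of $v$ hangs from $[v,M+1]$, which is adjacent to $[v-e_x,1]\in S$. The regrown run rests on $[v,-1]$. ∎

**Necks.** Let $W\subset\mathcal C$ be a straight path of $L$ cubes whose removal leaves two components: a finite *pendant* $A$ and the rest $B$. Apply a symmetry of the grid so that $W=\{(x,0,0):-L\le x\le-1\}$, with $(0,0,0)\in A$ and $(-L-1,0,0)\in B$. We call $W$ a *neck* if, for some such choice of coordinates, the following hold.

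- **(N1)** The cubes within distance 60 of $W$ are exactly the cells of the $x$-axis within that distance.
- **(N2)** The *prism* $\Pi=[-L,-1]\times[0,\lambda]^2$ contains no cube of $B$, and no cube of $A$ with $x\le-2\lambda$.
- **(N3)** The *port* $(-L/2,\lambda/2,\lambda/2)$ is joined to infinity by a path at distance more than 6 from $B\cup W$.

The port is *open* if such a path also keeps distance more than 6 from $A$. From now on we use the coordinates of the current neck. Let $E$ be the infinite component of the set of cells at distance more than $\rho$ from $A$.

**Lemma 5.** *Suppose that $\operatorname{dist}(A,B)\ge\lambda$. Let $p$ be the port, or a cell of $E$ within distance $\lambda/2$ of $A$ and at distance more than 6 from $W$. Then $p$ is joined to infinity by a path at distance more than 6 from $B\cup W$ and more than $\rho-13$ from $A$. In particular, the port is open.*

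*Proof.* Call a path *good* if it lies in $E$ and keeps distance at least $\lambda/2$ from $B$. Let $\Sigma$ be the set of cells of $E$ that have a neighbor outside $E$. The complement of $E$ is connected. By Lemma 3, any two cells of $\Sigma$ are joined by a path in $E$ within distance $\rho+2$ of $A$. This path is good.

A cell of $E$ within distance $\lambda/2$ of $A$ has a good path to $\Sigma$: walk monotonically toward a nearest cube of $A$.

The port lies in $E$. Indeed, by (N2) we can follow the center line of $\Pi$ in direction $-x$ until we are within distance $\lambda/2$ of $B$, walk to $B$, and follow $B$ to infinity. The port also has a good path to $\Sigma$, since we can follow the center line in direction $+x$ until we are within distance $\lambda/2$ of $A$.

Take the path of (N3) from its last cell in $\Sigma$ onward, or all of it if it has no such cell. This part lies in $E$, and $p$ has a good path to its first cell. The good path may pass within distance 6 of $W$, but only far from the ends of $W$. Reroute each such portion along the cells at distance exactly 7 from $W$. Every new cell is within distance 13 of an old one. ∎

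We can now make changes that reach much deeper than Lemma 4 allows. It is essential that they need clearance only of order $d$, which is small compared to $L$. The next lemma also holds, with the same proof, after reflecting the $y$- or $z$-axis.

**Lemma 6.** *Suppose that $\operatorname{dist}(A,B)\ge\lambda$. Let $t\ge0$, let $A'\cup W\cup B$ be a configuration, and let $f\le t$ on $A\cup A'$. Suppose that every cell of the symmetric difference $A\triangle A'$ has $f\ge t-8H$, lies within distance $4d$ of $A$, and lies within distance $8H$ of a fixed cell $o$. Then $O(1)$ steps, all within distance $19d$ of $A$, change $\mathcal C$ into $A'\cup W\cup B$.*

*Proof.* Let $g(p)=f(p)-\|p-o\|/d$ and $\theta=t-9H$. Then $g>\theta$ on $A\triangle A'$.

We push down each of the two configurations as follows. While some cube outside $B$ has $g>\theta$, let $u$ be one with largest $g$. It has no upper neighbor in the configuration. Insert $u-e_x$, $u-e_x-e_y$, and $u-e_x-e_z$ where they are missing, and then remove $u$. These three cells connect all lower neighbors of $u$, so connectivity is preserved.

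Each new cube is at distance 1 from $u$, and its $f$-value is smaller by at least $M$. Hence there are at most $9d$ generations of new cubes. The original cubes that we remove lie within distance $9d$ of $A$; for those in $W$ this follows from $f>-9H$. So all changes occur within distance $18d$ of $A$. Removed cubes lie within distance $9Hd$ of $o$, and no cell is processed twice. Thus there are $O(1)$ changes.

Let $Y$ and $Y'$ be the two results. They differ only in new cubes, which have $\theta-2M-1<g\le\theta$. Grow each of them into the connected set $Y\cup Y'$, one cube at a time.

We realize each single change, at a cell $c$, by Lemma 4. At that moment every cube outside $B$ has $g\le g(c)+2M+1$, and $B$ is far from $c$. This gives condition 1.

For condition 2, move the block from $c+(6,6,0)$ alternately by $e_x$ and $e_y$ until its lowest corner $p$ has $f(p)>t+(2M+1)\rho$. This takes at most $50d$ translations, so we stay within distance $44d$ of $A$ and avoid $B$. We avoid $Z$ because $f$ is too large, and all other cubes because $g$ is too large.

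Cells within distance $\rho$ of $A\cup W$ have $f\le t+(2M+1)\rho$. So $p\in E$, and Lemma 5 applies to $p$. The block follows the resulting path, which avoids $B$, $W$, and everything within distance $19d$ of $A$. ∎

A *bump at $i$*, for $i\in\{L/8,5L/8\}$, replaces the cube $(-i,0,0)$ of $W$ by $(-i+1,1,0)$, $(-i,1,0)$, and $(-i-1,1,0)$. Lemma 6 remains valid when $W$ has a bump, because these cubes have $f<\theta$ and the blocks in the proof avoid them.

**Pillar shoves.** Define
$$\varphi(x,y,z)=Mx+M|y|+|z|,\qquad \Psi=\sum_{(x,y,z)\in A}(x+|y|).$$
We call $\Psi$ the *potential*. Let $u\in A$ maximize $\varphi$, and let $t=\varphi(u)$. Suppose that $\operatorname{dist}(A,B)>\lambda$ and $t>4H$. Reflect the axes so that $u_y,u_z\ge0$. Then $f(u)=t$, and $f\le t$ on $A\cup W$. Let
$$R=\{p\in A:\ p_x\ge u_x,\ p_y\ge u_y,\ p_z\ge u_z-H\}.$$
Then $R\subseteq u+[0,d]^2\times[-H,0]$, and $f\ge t-H$ on $R$. Every occupied neighbor of a cube of $R$ lies in $A$, and the upper ones lie in $R$.

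In the following operations, neighbors are occupied neighbors, and $e,e',e''$ are the three positive unit vectors in some order. A cube that is shifted onto an occupied cell is simply removed.

- **(a)** If $p\in R$ is not a cut cube, remove it.
- **(b)** Suppose that $p\in R$ has no upper neighbor and that $\mathcal C\setminus\{p\}$ has exactly two components, containing $p-e$ and $p-e'$. Shift $p$ by $-e-e'$.

If neither applies, then every $p\in R$ without an upper neighbor has three lower neighbors, in three different components of $\mathcal C\setminus\{p\}$. We call such a cube a *corner*. Its *leg* in direction $e$ is the path $p,p-e,\dots,p-je$, where $p-je$ is the first cube after $p$ whose neighbors are not exactly the two in directions $\pm e$. This cube is the *foot*, and the cubes strictly between corner and foot are *interior*.

- **(c)** Suppose that a leg in direction $e$ has its foot in $R$, and the foot has a neighbor in direction $-e'$. Shift the interior cubes by $-e'$ and the corner by $-e'-e''$.
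- **(d)** Suppose that $p\in R$ is the foot of two legs, in directions $e$ and $e'$, and has no other neighbor. Shift $p$ and the interior cubes of both legs by $-e''$. Shift the corner of the first leg by $-e'-e''$, and that of the second by $-e-e''$.

We always try (a) and (b) on $u$ first. An operation is a *gain* if it decreases the number of cubes.

**Lemma 7.** *Each of (a)–(d) takes $O(1)$ steps. Unless it is a gain, it keeps $|A|$ fixed, decreases $\Psi$, and preserves the neck $W$. New cubes lie within distance 1 of the old $A$, and in the bounding box of its cubes with $\varphi>H$.*

*Proof.* Connectivity is clear for (a) and (b). In (c), the shifted interior joins the corner's neighbor in direction $-e'$ to that of the foot. In (d), the shifted cubes join the neighbors of the two corners in direction $-e''$. In both cases, each shifted corner joins the two neighbors outside its leg. Changed cells have $t-H-2M\le f\le t$ and lie within distance $H+1$ of $u$, so Lemma 6 applies.

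If $u_y=0$, then $u-e_y$ is empty by the choice of $u$. So (a) or (b) applies to $u$, and no cube is shifted in direction $-e_y$. Otherwise $y\ge1$ on $R$. In either case no shift increases $x+|y|$. The shift of a corner, or of $p$ in (b), decreases it.

Each coordinate of a new cube is a coordinate of a cube of $R$ or of a neighbor of one, and these cubes have $\varphi>H$. Changed cells also have $\varphi>H$. The cells within distance 60 of $W$, and the cells of the prism with $x\le-2\lambda$, have $\varphi\le H$. Hence (N1) and (N2) are preserved. Condition (N3) does not involve $A$. ∎

A *sink* is a cube that is the foot of three legs and has no lower neighbor.

**Lemma 8.** *If (a)–(d) do not apply, then every cube of $R$ is a corner, an interior cube of a leg, or a sink.*

*Proof.* We use induction in order of decreasing $f$. If $p\in R$ has no upper neighbor, it is a corner. Otherwise, each upper neighbor $p+e$ lies in $R$ and is not a sink. So it is a corner or an interior cube of a leg in direction $e$. Suppose that $p$ is not interior. Then $p$ is the foot of a leg in direction $e$ for each such $e$.

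Since (c) does not apply, a lower neighbor $p-e'$ requires $e'=e$ for all these legs. But then $p$ would be interior. So $p$ has no lower neighbor. Since neither (a) nor (d) applies, $p$ is the foot of three legs. ∎

**Lemma 9.** *If (a)–(d) do not apply, then $R$ contains $3L$ consecutive interior cubes of a leg in direction $e_z$.*

*Proof.* Suppose not. Consider the graph whose vertices are the corners and sinks, and whose edges are the legs between them. It is a forest, because no cycle of $\mathcal C$ passes through a corner.

Start at the corner $u$. If a corner has $z\ge u_z-H+3L$, then its leg in direction $e_z$ has a foot in $R$ at most $3L$ lower. By Lemma 8 this foot is a sink. The other two legs of the sink lead to two corners with the same $z$-coordinate as the sink.

Since $H=250\cdot3L$, we can repeat this for 250 generations. This gives $2^{250}$ non-backtracking walks from $u$ in a forest, and their endpoints are distinct. But $|R|\le(H+1)^3<2^{250}$, a contradiction. ∎

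**Smaller pendants.** Let $\Lambda$ be the $3L$ cubes of Lemma 9, and let $W'$ be their middle third. No cycle contains a leg, so $\mathcal C\setminus\Lambda$ has two components, one at each end of $\Lambda$.

- **(e)** Suppose that a cube $p$ outside the column of $\Lambda$ lies within distance $d$ of $W'$. Join $\Lambda$ to $p$ by a shortest horizontal path that takes its decreasing steps first. Remove all cubes of $\Lambda$ between this path and the end of $\Lambda$ at the component of $p$.

The result is connected. We insert at most $2d$ cubes and remove at least $L-d$, so (e) is a gain. The cube $p$ and all changed cells have $f\ge t-3H>H$, and $p\in A$. The order of the steps on the path ensures $f\le t$. So Lemma 6 applies, and the new cubes again lie in the bounding box of the cubes of $A$ with $\varphi>H$.

**Lemma 10.** *If (a)–(e) do not apply, then $W'$ is a neck with an open port, and its pendant is a proper subset of $A$. Either bump can be added to $W'$ in $O(1)$ steps.*

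*Proof.* The set $W\cup B$ is infinite, connected, and disjoint from $W'$. So the pendant of $W'$ lies in $A\setminus W'$. Condition (N1) holds because (e) does not apply.

Let the new prism extend from $W'$ in directions $+x$ and $+y$. It avoids $B$, because $\operatorname{dist}(A,B)>\lambda$. It avoids $W$, because $f>0$ on it. A cube of $A$ in this prism belongs to $R$, and hence lies within distance $d$ of $W'$. As (e) does not apply, that cube belongs to $W'$. This proves (N2).

The new port is within distance $\lambda/2$ of $A$ and has $f\ge t-H+M\lambda>t+(2M+1)\rho$. So it lies in $E$, and Lemma 5 shows that it is open. Finally, $f\le t-L$ on $W'$, so a bump has $f\le t$ and can be added by Lemma 6. ∎

It remains to handle $t\le4H$, still assuming that $\operatorname{dist}(A,B)>\lambda$.

- **(f)** Replace $A$ by its image under $(x,y,z)\mapsto(\min\{x,0\},y,z)$.

This map sends adjacent cells to adjacent or equal cells, so the result is connected. It merges $(1,0,0)$ with the origin, so (f) is a gain. All changed cells have $x\ge0$ and $\varphi\le4H$. Hence Lemma 6 applies with $4H$ in place of $t$ and with $o$ at the origin.

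**Bridges.** We now consider a pendant that is close to $B$.

**Lemma 11.** *Let $P$ be a box with sides between 60 and $\lambda+2$, and let $a',b'\in P$. There is a connected set of at most $7\lambda$ cells of $P$ that contains $a'$ and $b'$ and can be ordered so that*

1. *each cell is $a'$, is $b'$, or is adjacent to an earlier cell, and*
2. *each cell is an extreme point of a $12\times12\times12$ box in $P$ that contains no earlier cell.*

*The set lies on axis-parallel lines whose fixed coordinates are taken from $a'$, $b'$, and one further cell $o$.*

*Proof.* First suppose that $a'$ and $b'$ differ by at most 25 in every coordinate. Reflect $P$ so that both cells are at distance at least 11 from its three upper faces. Let $o$ be their coordinatewise maximum. Join each of them to $o$ by a monotone path of at most three segments. Order the cells by coordinate sum, and use the boxes $c+[0,11]^3$.

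Otherwise, by symmetry, $b'_x\ge a'_x+26$. Choose $o$ at distance at least 11 from all faces of $P$, with $o_x=a'_x+13$ and $|o_y-b'_y|\ge12$. Take $o$ as the origin. We use three paths in turn. All boxes point toward $o$ in the $y$- and $z$-directions.

- Go from $a'$ to $(-1,0,0)$ along $y$, then $z$, then $x$, with boxes pointing in direction $+x$.
- Go from $b'$ to $(0,b'_y,b'_z)$, with boxes pointing in direction $-x$. These boxes avoid the first path, whose cells with $x>-13$ have $y=0$.
- Continue to the origin along $y$ and then $z$, with boxes pointing in direction $+x$. These boxes avoid the first path, which has $x<0$.

By monotonicity, the boxes also avoid all other earlier cells. ∎

**Lemma 12.** *Suppose that $\operatorname{dist}(A,B)\le\lambda$ and the port is open. Then there is an $i\in\{L/8,5L/8\}$ with the following property. If $W$ has a bump at $i$, then $O(1)$ steps remove the bump and $L/4$ further cubes of $W$. They insert at most $7\lambda$ cubes, all within distance $\lambda+2$ of $A$.*

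*Proof.* Identify the translates of $[0,\lambda]^3$ with the cells of a grid. Among the translates that avoid $A\cup B$, let $\Omega$ be the component of the one centered at the port. The translates that meet $A$ form a connected set, and so do those that meet $B$. These two sets intersect, because $\operatorname{dist}(A,B)\le\lambda$. Hence the complement of $\Omega$ is connected.

A translate that slides along the prism is stopped by $A$ in one direction and by $B$ in the other. By Lemma 3, there are equal or linked boundary edges whose ends outside $\Omega$ meet $A$ and $B$, respectively. For each type of link, we obtain a box $P$ that avoids $A\cup B$ and has cells $a'$ and $b'$ adjacent to cubes $a\in A$ and $b\in B$. This box is one translate in $\Omega$ or the union of two adjacent ones.

Choose $i=5L/8$ if the center of $P$ has $x\ge-L/2$, and $i=L/8$ otherwise. The part of $W$ with $-i-L/4\le x\le-i$ is then far from $P$.

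If $P$ meets $W$, we shrink it. Suppose that $i=5L/8$; the other case is symmetric. The $x$-range of $P$ lies within that of $W$, and $b$ is not on the $x$-axis. By (N1) we may assume that $|b_y|>60$, the case $|b_z|>60$ being the same. Keep only the part of $P$ strictly on the same side of the plane $y=0$ as $b$. Replace $a'$ by a cell of this part that is adjacent to $W$.

In all cases, $P$ is now empty and has sides at least 60. The cells $a'$ and $b'$ are adjacent to cubes on opposite sides of the chosen part of $W$.

Insert the *bridge* given by Lemma 11. Then remove the bump in order of decreasing $x$, followed by $(-i-1,0,0),\dots,(-i-L/4,0,0)$, using upper blocks. The bridge keeps the configuration connected.

It remains to check accessibility. Call a value *special* for an axis if it is the corresponding coordinate of $a'$, $b'$, or $o$, or a fixed coordinate of $W$ or the bump. Each axis has at most five special values. A block is *generic* if it avoids the special values on at least two axes. Generic blocks miss $W$, the bump, and the bridge.

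Any 12 consecutive integers include two consecutive values that are not special. So every box with sides at least 12 contains a block that avoids all special values. Every generic block in the box can reach this block through generic blocks: first adjust the possibly bad coordinate, and then the other two.

Consider the boxes of side 13 centered on the path from infinity to the port, together with the translates in $\Omega$. They avoid $A\cup B$, and consecutive ones overlap in boxes with sides at least 12. Hence all generic blocks in them are accessible at all times. The same holds for the generic blocks in $P$.

A block used for the bridge reaches a generic block inside its empty box of side 12. A block used for a removal can move in direction $+y$ into the box $[-i-L/4,-i+2]\times[2,\lambda]\times[0,\lambda]$. This box is empty by (N2), and its generic blocks lie in translates in $\Omega$. ∎

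**Running time.** We now combine the operations.

*Proof of Theorem 1.* Heights refer to the original vertical axis. We maintain a *base height* $\beta$ below which $\mathcal C$ consists exactly of the tail. The *size* is the number of cubes at height at least $\beta$, initially $n$. While the size exceeds 1, we perform a *round* that decreases it.

The first neck of a round consists of the $L$ tail cubes below height $\beta-60$. Conditions (N1)–(N3) clearly hold. A *phase* works with one neck and repeats the following while $\operatorname{dist}(A,B)>\lambda$.

1. If $t\le4H$, apply (f). In the first phase, instead remove all cubes at height at least $\beta$ except the one on top of the tail. Lemma 6 applies to this change just as it does to (f).
2. Otherwise, apply the first applicable operation among (a)–(e).
3. If there is none, start a new phase with the neck of Lemma 10.

A gain ends the round.

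In the first phase, the cubes of $A$ below height $\beta$ have $\varphi\le H$. So they are never changed, and all new cubes have height at least $\beta$. In particular, $\operatorname{dist}(A,B)>\lambda$ throughout this phase. Every later pendant lies at height at least $\beta$ and stays within its bounding box. Hence every gain decreases the size.

Suppose that a later phase reaches $\operatorname{dist}(A,B)\le\lambda$. Then the port is open. At the start of the phase this follows from Lemma 10. After an operation it follows from Lemma 5, since one operation decreases the distance by at most one.

We plan each phase before executing it. If it ends in this way, we compute $i$ from Lemma 12 and add the bump at the very start of the phase, using Lemma 10. We then perform the planned operations, which Lemma 6 still permits, and apply Lemma 12. Finally we lower $\beta$ by $\lambda+2$ and end the round. The size changes by at most $7\lambda+(\lambda+2)-L/4<0$.

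Within a phase, $A$ stays in a box with sides $O(n)$, so $\Psi$ takes $O(n^2)$ values. By Lemma 7 a phase therefore takes $O(n^2)$ steps. Pendants shrink from phase to phase, so a round has $O(n)$ phases. There are fewer than $n$ rounds, which gives $O(n^4)$ steps in total.

All steps of a round occur above height $\beta-L+2$, where $\beta$ is the value at the start of the round. The number of cubes above this height never exceeds its initial value by more than some constant $K_0$. Indeed, each operation takes $O(1)$ steps and does not increase that number, and at most one bump exists at a time.

Let $K=K_0+L+2$, and truncate the tail so that there are $n+K$ cubes in total. Each round starts with at least $K$ cubes below height $\beta$, so the tail always reaches below height $\beta-L$. Truncation therefore affects neither connectivity nor accessibility, and the lowest cube of the tail is always accessible. Pair each insertion with the removal of this cube, and each removal with an insertion below it. This turns every step into a move. At size 1 the configuration is a vertical line. ∎

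*Proof of Corollary 2.* We use the standard walk along the outer surface [1]. Consider a move of Theorem 1, and let $X$ be the set of stationary cubes. Let $\Omega$ be the infinite component of the complement of $X$. The source and target cells lie in $\Omega$ and are adjacent to $X$, so Lemma 3 joins them by a sequence of $O(n)$ linked boundary edges. The three types of links correspond to staying in place, a straight slide, and a slide around a corner. All cells used lie in $\Omega$, so these sliding moves are 1-accessible. ∎

## 4 Conclusion

We showed that a robot with $2\times2\times2$ clearance can assemble and disassemble every polycube using a constant amount of scaffolding. Our constant is far too large for practical use. It comes from shoving an entire slab of cubes in order to reach a single one, and a more selective method might need only a few helpers. The bound of $O(n^4)$ moves is also unlikely to be tight.

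Our moves rely on the robot for transport. A cube that slides by itself under the same clearance needs supporting cubes along its whole route, and an arbitrary surface need not provide them. Does a constant number of extra cubes also suffice for 2-accessible sliding?
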